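\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ort}{\Omega_g^{\rm rt}}
\newcommand{\Per}{\Sigma_{\rm P}}
\newcommand{\Voro}{\Sigma_{\rm V}}
\newcommand{\Mat}{\Sigma_{\rm mat}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgb}{\overline{\mathcal{M}}_g}
\newcommand{\Ag}{\mathcal{A}_g}
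\newcommand{\Agb}[1]{\overline{\mathcal{A}}_g^{\,#1}}
\newcommand{\Agmat}{\Agb{\rm mat}}

\begin{document}

\title[Comparing Perfect and 2nd Voronoi by parity]
{Comparing the Perfect and 2nd Voronoi decompositions by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melo and Viviani proved that the cones shared by the perfect cone
decomposition and the 2nd Voronoi decomposition are the matroidal ones. We give
a short proof which uses no structure theory of matroids. For every simple
totally unimodular matrix, we write down a sum of squares, indexed by
$\Z^g/2\Z^g$, whose minimal vectors are exactly the columns of the matrix up to
sign. As an application, we recover the comparison of the two associated
compactifications of the moduli space of principally polarized abelian
varieties.
\end{abstract}

\maketitle

\section{Introduction}

In his work on reduction theory \cite{Vor}, Voronoi found two
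$\GL_g(\Z)$-invariant ways of cutting the cone of positive definite quadratic
forms in $g$ variables into rational polyhedral cones:
\begin{enumerate}[(i)]
\item the \emph{perfect cone decomposition} $\Per$, defined through minimal vectors;
\item the \emph{2nd Voronoi decomposition} $\Voro$, defined through Delone subdivisions.
\end{enumerate}
By the theory of Ash--Mumford--Rapoport--Tai \cite{AMRT}, they give
compactifications $\Agb{P}$ and $\Agb{V}$ of the moduli space $\Ag$ of
principally polarized abelian varieties. The Torelli map $\Mg\to\Ag$ extends to
a morphism from $\Mgb$ to $\Agb{V}$ (Mumford--Namikawa \cite{Nam}), and also to
$\Agb{P}$ (Alexeev--Brunyate \cite{AB}). For the latter result, Alexeev and
Brunyate showed that the cones of cographic matroids lie in $\Per$, and they
asked in \cite[6.3]{AB} about arbitrary regular matroids. Melo and Viviani
\cite{MV} settled the question. The purpose of this paper is to give an
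elementary proof of their theorem.

To state it, attach to a simple unimodular matrix $A$ with columns
$v_1,\dots,v_n\in\Z^g$ (see Definition \ref{D:unimod}) the cone $\sigma(A)$
spanned by the rank one forms $v_iv_i^t$. These are the \emph{matroidal} cones,
and $\Mat$ denotes their collection.

\begin{theoremalpha}[Melo--Viviani]\label{T:A}
For every $g\geq 1$ we have $\Voro\cap\Per=\Mat$.
\end{theoremalpha}

There are three inclusions to prove. Two of them, $\Mat\subseteq\Voro$ and
$\Voro\cap\Per\subseteq\Mat$, are taken in \cite{MV} from the work of
Erdahl--Ryshkov \cite{ER}. We include direct proofs of both, so that Theorem
\ref{T:A} rests only on the basic properties of $\Per$ and $\Voro$ recalled in
Section \ref{S:deco}.

The difficulty lies in the inclusion $\Mat\subseteq\Per$, which asks for a
positive definite form whose minimal vectors are exactly the $\pm v_i$. The
proof in \cite{MV}, the only earlier one known to us, goes through Seymour's
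decomposition theorem \cite{Sey}. It treats graphic matroids by the principal
cone, cographic matroids by the theorem of \cite{AB}, and $R_{10}$ by a
computation with the lattice $\mathbb{D}_5$. It then glues forms along $1$-,
$2$- and $3$-sums. We replace all these steps by one formula. If $A$ is totally
unimodular, every class $c\in\Z^g/2\Z^g$ contains a vector $u_c$ such that
$|u_c\cdot v_i|\leq 1$ for all $i$, and the required form is
\begin{equation}\label{E:H}
H(x)=\sum_{c\in\Z^g/2\Z^g}p_c\,(u_c\cdot x)^2,
\qquad p_c=1+\#\{i\::\:c\cdot v_i\text{ is even}\}.
\end{equation}
Indeed, the square of an integer is at least its residue modulo $2$. This gives
a lower bound for $H$ on $\Z^g$ which is attained at every $v_i$, and the
weights $p_c$ make the bound smallest on the classes of the $v_i$ among the
non-zero classes. The complete argument consists of Section \ref{S:unimod} and
the proof of Theorem \ref{T:H}.

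The geometric result of \cite{MV} follows. Write $\Agmat$ for the partial
compactification of $\Ag$ defined by $\Mat$, and
$\tau:\Agb{V}\dashrightarrow\Agb{P}$ for the birational map extending the
identity of $\Ag$.

\begin{theoremalpha}[Melo--Viviani]\label{T:B}
The variety $\Agmat$ is open in both $\Agb{V}$ and $\Agb{P}$. Moreover:
\begin{enumerate}[(i)]
\item it is the largest open subset of $\Agb{V}$ that $\tau$ maps
isomorphically onto an open subset of $\Agb{P}$;
\item it is the domain of definition of $\tau^{-1}$;
\item for $g\geq 2$, the Torelli map extends to $\Mgb$ with either of the two
targets, and both extensions factor through the same morphism $\Mgb\to\Agmat$.
\end{enumerate}
\end{theoremalpha}

Several ingredients come from earlier work. The existence of the vectors $u_c$
is the easy half of Ghouila-Houri's criterion for total unimodularity
\cite{GH}. The closest precedent for \eqref{E:H} is \cite[Sec.~4]{AB}, where
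forms are built as sums of squares of the cycles in a double cover of a graph.
The study of short vectors through their classes modulo $2$ goes back to
Voronoi. Fourier analysis on these classes underlies the conorms of
Conway--Sloane \cite{CS}, which are related to the matroidal locus by Dutour
Sikiri\'c--Kummer \cite{DSK} and to regular matroids by Mandelshtam \cite{Man}.
What is new here, as far as we know, is the form \eqref{E:H} and the resulting
proof of $\Mat\subseteq\Per$.

The paper is organized as follows. Section \ref{S:deco} recalls the two
decompositions, and Section \ref{S:unimod} proves what we need about totally
unimodular matrices. Theorem \ref{T:A} is proved in Section \ref{S:mat} and
Theorem \ref{T:B} in Section \ref{S:tor}.

\section{Quadratic forms and the two decompositions}\label{S:deco}

We identify a symmetric $g\times g$ matrix $Q$ with the form $Q(x)=x^tQx$, and
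we write $x\cdot y=x^ty$. Thus $vv^t$ is the form $(v\cdot x)^2$. Let $\Ort$ be
the cone of positive semi-definite forms whose null space is defined over
$\mathbb{Q}$. An element $h\in\GL_g(\Z)$ acts on it by $Q\mapsto hQh^t$.

\subsection{The perfect cone decomposition}

For a positive definite form $H$, let $M(H)$ be the finite set of vectors at
which $H$ attains its minimum on $\Z^g\setminus\{0\}$. These \emph{minimal
vectors} are primitive. Put
$$\sigma[H]=\R_{\geq0}\langle\xi\xi^t\::\:\xi\in M(H)\rangle .$$
The collection $\Per$ consists of the cones $\sigma[H]$ and the cone $\{0\}$.

\subsection{The 2nd Voronoi decomposition}

Let $Q\in\Ort$. We call an affine function $\ell$ on $\R^g$ a \emph{minorant}
of $Q$ if $\ell\leq Q$ on $\Z^g$. The \emph{cell} of $\ell$ is the convex hull
of the set $\{z\in\Z^g:\ell(z)=Q(z)\}$. Since $Q-\ell$ is convex, this set
contains every lattice point of the cell. The non-empty cells form the
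\emph{Delone subdivision} $\Del(Q)$. For a Delone subdivision $D$, let
$\sigma_D$ be the closure of
$$\sigma_D^0=\{Q\in\Ort\::\:\Del(Q)=D\}.$$
The collection $\Voro$ consists of the cones $\sigma_D$.

\begin{fact}[Voronoi; see \cite{Vor} and {\cite[Secs.~8, 9]{NamT}}]\label{F:Vor}
\noindent
\begin{enumerate}[(i)]
\item For $Q\in\Ort$, $\Del(Q)$ is a locally finite $\Z^g$-periodic polyhedral
subdivision of $\R^g$.
\item Each of $\Per$ and $\Voro$ is an \emph{admissible decomposition}: a
$\GL_g(\Z)$-invariant fan of rational polyhedral cones, with support $\Ort$ and
finitely many orbits.
\end{enumerate}
\end{fact}

Let $\varphi_Q$ be the supremum of the minorants of $Q$. It is a convex
function, and it agrees with each minorant on the cell of that minorant. The
family of functions $Q-\ell$, with $\ell$ a minorant, is stable under
translation by $\Z^g$. Hence $\varphi_Q-Q$ is $\Z^g$-periodic.

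\section{Totally unimodular matrices}\label{S:unimod}

\begin{defi}\label{D:unimod}
An integer $g\times n$ matrix $A$ is \emph{totally unimodular} if all its
minors lie in $\{0,\pm1\}$. It is \emph{unimodular} if $hA$ is totally
unimodular for some $h\in\GL_g(\Z)$. It is \emph{simple} if its columns are
non-zero and pairwise non-proportional. No condition is imposed on the rank.
\end{defi}

In this section $A$ is totally unimodular, with columns $v_1,\dots,v_n$. The
two statements below are classical (see also \cite[Chap.~19]{Sch}).

\begin{lemma}[Hoffman--Kruskal \cite{HK}]\label{L:round}
Every $x\in\R^g$ is a convex combination of points $z\in\Z^g$ such that
$\lfloor v_i\cdot x\rfloor\leq v_i\cdot z\leq\lceil v_i\cdot x\rceil$ for all $i$.
\end{lemma}
\begin{proof}
The conditions $\lfloor w\cdot x\rfloor\leq w\cdot y\leq\lceil w\cdot x\rceil$,
for all columns $w$ of $(A\,|\,I_g)$, define a polytope of points $y$ which
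contains $x$. Each vertex solves a system $B^ty=b$, where $b\in\Z^g$ and $B$ is
an invertible $g\times g$ submatrix of $(A\,|\,I_g)$. Expanding along the
columns taken from $I_g$ gives $\det B=\pm1$, so the vertex is integral.
\end{proof}

\begin{cor}[Ghouila-Houri \cite{GH}]\label{C:GH}
Every class $c\in\Z^g/2\Z^g$ contains a vector $u_c$ such that
$|u_c\cdot v_i|\leq1$ for all $i$.
\end{cor}
\begin{proof}
Take $y\in c$ and apply Lemma \ref{L:round} to $x=y/2$. As
$v_i\cdot x\in\frac12\Z$, we obtain $z\in\Z^g$ with
$|v_i\cdot(x-z)|\leq\frac12$ for all $i$. Put $u_c=y-2z$.
\end{proof}

\section{The matroidal decomposition}\label{S:mat}

\begin{defi}
For a simple unimodular matrix $A$ with columns $v_1,\dots,v_n\in\Z^g$, put
$\sigma(A)=\R_{\geq0}\langle v_1v_1^t,\dots,v_nv_n^t\rangle$. We allow $n=0$,
which gives the cone $\{0\}$. The \emph{matroidal decomposition} $\Mat$ is the
collection of all the cones $\sigma(A)$.
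\end{defi}

We have $\sigma(hA)=h\sigma(A)h^t$, and $\Per$ and $\Voro$ are
$\GL_g(\Z)$-invariant. So, in proving that $\sigma(A)$ belongs to either of
them, we may assume that $A$ is totally unimodular. The three inclusions are
proved independently of one another.

\subsection{The inclusion $\Mat\subseteq\Voro$}

A \emph{wall} of $\Del(Q)$ is a cell of dimension $g-1$.

\begin{lemma}\label{L:walls}
Every $Q\in\Ort$ is a non-negative linear combination of forms $\nu\nu^t$ with
$\nu$ normal to a wall of $\Del(Q)$.
\end{lemma}
\begin{proof}
Let $\nu_F$ be a unit normal to a wall $F$. The function $\varphi_Q$ is
continuous, convex, and affine on cells. So, on crossing $F$ in the direction
$\nu_F$, its gradient jumps by $a_F\nu_F$ for some $a_F\geq0$.

Choose a smooth compactly supported function $\rho\geq0$ with
$\sum_{z\in\Z^g}\rho(x+z)=1$. Then $\int\rho=1$, and the $\Z^g$-translates of
the Hessian matrix $\Hess\rho$ add up to zero. Therefore $\Hess\rho$ integrates
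to zero against the periodic function $\varphi_Q-Q$. Integrating by parts, cell
by cell in the last step, we get
$$2Q=\int_{\R^g}Q(x)\Hess\rho(x)\,dx=\int_{\R^g}\varphi_Q(x)\Hess\rho(x)\,dx
=\sum_F a_F\Big(\int_F\rho\Big)\nu_F\nu_F^t .$$
The sum is finite because $\rho$ has compact support.
\end{proof}

\begin{prop}[Erdahl--Ryshkov \cite{ER}]\label{P:MatVor}
Every cone $\sigma(A)\in\Mat$ belongs to $\Voro$.
\end{prop}
\begin{proof}
Assume that $A$ is totally unimodular. For $k\in\Z^n$, set
$$P_k=\{x\in\R^g\::\:k_i\leq v_i\cdot x\leq k_i+1\text{ for all }i\}.$$
By Lemma \ref{L:round}, $P_k$ is the convex hull of its lattice points. Let
$Q=\sum_i\lambda_iv_iv_i^t$ with all $\lambda_i>0$. The function
$$\sum_i\lambda_i(v_i\cdot x-k_i)(v_i\cdot x-k_i-1)$$
is of the form $Q-\ell$ with $\ell$ affine. On $\Z^g$ it is non-negative, and
it vanishes exactly at the lattice points of $P_k$. So each non-empty $P_k$ is
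a cell of $\Del(Q)$. Since the $P_k$ cover $\R^g$, those of dimension $g$ are
all the maximal cells. In particular $D=\Del(Q)$ does not depend on the
$\lambda_i>0$, and taking closures gives $\sigma(A)\subseteq\sigma_D$.

Every wall of $D$ is normal to some $v_i$. Hence Lemma \ref{L:walls} gives
$\sigma_D^0\subseteq\sigma(A)$, and so $\sigma_D=\sigma(A)$.
\end{proof}

\subsection{The inclusion $\Mat\subseteq\Per$}

\begin{thm}\label{T:H}
Let $A$ be a simple totally unimodular matrix with columns
$v_1,\dots,v_n\in\Z^g$, $n\geq1$, and choose vectors $u_c$ as in Corollary
\ref{C:GH}. Then the form $H$ of \eqref{E:H} is positive definite, its minimum
on $\Z^g\setminus\{0\}$ is $m=2^{g-2}(n+1)$, and
$$M(H)=\{\pm v_1,\dots,\pm v_n\}.$$
Thus $\sigma(A)=\sigma[H]$, and $\Mat\subseteq\Per$.
\end{thm}
\begin{proof}
All congruences are modulo $2$. The columns are non-zero with entries $0,\pm1$,
so $v_i\not\equiv0$. They are also pairwise incongruent. Indeed, if
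$v_i\equiv v_j$, then the $2\times2$ minors of $(v_i\;v_j)$ are even, hence
zero, and simplicity forces $i=j$.

Let $\xi\in\Z^g$ with $\xi\not\equiv0$. If $c\cdot\xi$ is odd, then
$(u_c\cdot\xi)^2\geq1$. Therefore
\begin{equation}\label{E:parity}
H(\xi)\;\geq\sum_{c\,:\;c\cdot\xi\text{ odd}}p_c
\;=\;2^{g-1}+\sum_{i=1}^n\#\{c\::\:c\cdot\xi\text{ odd},\ c\cdot v_i\text{ even}\}.
\end{equation}
Equality holds when $\xi=\pm v_j$, since every $u_c\cdot v_j$ lies in
$\{0,\pm1\}$. The $i$-th term of the last sum is $0$ if $\xi\equiv v_i$.
Otherwise $\xi$ and $v_i$ are linearly independent over $\F_2$, and the term is
$2^{g-2}$. So the right hand side of \eqref{E:parity} equals $m$ if $\xi$ is
congruent to a column, and $m+2^{g-2}$ if it is not.

Together with $H(2\xi)=4H(\xi)$, this shows that $H\geq m$ on
$\Z^g\setminus\{0\}$, that $H(\pm v_j)=m$ for all $j$, and that any
$\xi\in\Z^g$ with $H(\xi)=m$ is congruent to some $v_j$. If such a $\xi$ were
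different from $\pm v_j$, then $(\xi\pm v_j)/2$ would both be non-zero lattice
vectors, and the parallelogram law would give the contradiction
$$2m=H(\xi)+H(v_j)=2H\Big(\frac{\xi+v_j}{2}\Big)+2H\Big(\frac{\xi-v_j}{2}\Big)\geq4m.$$

Finally, $H$ is positive semi-definite with integer coefficients. Its null
space is thus rational, and it contains no non-zero lattice vector. So $H$ is
positive definite.
\end{proof}

\begin{example}
\noindent
\begin{enumerate}[(i)]
\item Let the columns be $e_i$ and $e_i-e_j$ for $1\leq i<j\leq3$ and
$1\le i\le 3$ respectively understood, that is, the six vectors
$e_1,e_2,e_3,e_1-e_2,e_1-e_3,e_2-e_3$, which represent the complete graph
$K_4$. We can take the $u_c$ to be the vectors of $\{0,1\}^3$, and then
$$H=4\sum_ix_i^2+3\sum_{i<j}(x_i+x_j)^2+4\Big(\sum_ix_i\Big)^2
=14\Big(\sum_ix_i^2+\sum_{i<j}x_ix_j\Big).$$
This is a multiple of the form of the root lattice $A_3$, with minimum $m=14$.
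\item Let $\Gamma$ be a $3$-edge connected graph, and let the columns be its
edges, viewed in $H^1(\Gamma,\Z)$. The classes $c\in H_1(\Gamma,\Z/2\Z)$ are
the subgraphs with all valences even. The vector $u_c$ is the cycle given by an
Eulerian orientation of $c$, and $p_c-1$ is the number of edges outside $c$.
So \eqref{E:H} is a closed formula for a strong edge-minimizing metric, whose
existence is the main result of \cite[Sec.~5]{AB}.
\end{enumerate}
\end{example}

\subsection{The intersection of $\Voro$ and $\Per$}

The next statement is also essentially contained in \cite{ER}; compare
\cite[Sec.~3]{AB} and \cite[Sec.~5.2]{MV}.

\begin{prop}\label{P:converse}
If a cone of $\Per$ is contained in a cone $\sigma_D\in\Voro$, then it belongs
to $\Mat$.
\end{prop}
\begin{proof}
The cone is spanned by forms $v_iv_i^t$, where $v_1,\dots,v_n\in\Z^g$ are
primitive and pairwise non-proportional. We must show that the matrix $A$ with
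these columns is unimodular.

Let $z,z'$ be lattice points of one cell of $D$, and let $y\in\Z^g$. For
$Q\in\sigma_D^0$, let $\ell$ be a minorant defining that cell. Then
$$Q(z-y)+Q(z'+y)\geq\ell(z-y)+\ell(z'+y)=\ell(z)+\ell(z')=Q(z)+Q(z').$$
By continuity, the inequality between the outer terms holds for all
$Q\in\sigma_D$. Taking $Q=v_iv_i^t$ and $y$ with $v_i\cdot y=1$, we find
\begin{equation}\label{E:width}
v_i\cdot(z-z')\leq1 .
\end{equation}

Now let $\{v_i\}_{i\in I}$ be linearly independent, and let $b\in\Z^I$. Choose
$x\in\R^g$ with $v_i\cdot x=b_i$ for $i\in I$. Write $x$ as a convex
combination, with positive coefficients, of lattice points $z$ of one cell. For
fixed $i\in I$, the integers $v_i\cdot z$ differ by at most $1$, by
\eqref{E:width}, and their weighted mean is the integer $b_i$. So they all
equal $b_i$. This shows that the map $\Z^g\to\Z^I$,
$z\mapsto(v_i\cdot z)_{i\in I}$, is onto. Equivalently, $\{v_i\}_{i\in I}$ is
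part of a basis of $\Z^g$.

Let $r$ be the rank of $A$. By what we have just proved, after reordering the
columns there is $h\in\GL_g(\Z)$ with
$$hA=\begin{pmatrix}I_r&B\\0&0\end{pmatrix},$$
and any $r$ independent columns of $(I_r\,|\,B)$ form a basis of $\Z^r$. So the
$r\times r$ minors of $(I_r\,|\,B)$ lie in $\{0,\pm1\}$. Every minor of $B$ is
one of these up to sign, and hence $hA$ is totally unimodular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Proposition \ref{P:MatVor} and Theorem \ref{T:H} give
$\Mat\subseteq\Voro\cap\Per$. Proposition \ref{P:converse} gives the opposite
inclusion.
\end{proof}

\section{The toroidal compactifications}\label{S:tor}

\subsection{Preliminaries}

We work over $\mathbb{C}$. An admissible decomposition $\Sigma$ defines a
compactification $\Agb{\Sigma}$ of $\Ag$, with one stratum for each
$\GL_g(\Z)$-orbit of cones. As in \cite{MV}, we pass from cones to varieties by
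the following standard dictionary (see \cite{AMRT}, \cite{NamT}, and
\cite[Thm.~3.2]{AB} with its proof).

\begin{fact}\label{F:tor}
Let $\Sigma$ and $\Sigma'$ be admissible decompositions.
\begin{enumerate}[(i)]
\item The strata of a $\GL_g(\Z)$-invariant subfan of $\Sigma$ form an open
subset of $\Agb{\Sigma}$. As a partial compactification of $\Ag$, it depends
only on the subfan.
\item The birational map $\Agb{\Sigma}\dashrightarrow\Agb{\Sigma'}$ is regular
at a point of the stratum of $\sigma\in\Sigma$ if and only if $\sigma$ is
contained in a cone of $\Sigma'$.
\item Let $X\in\Mgb$ have dual graph $\Gamma$, and fix a surjection
$\Z^g\to H_1(\Gamma,\Z)$. Each oriented edge $e$ defines a linear form on
$H_1(\Gamma,\Z)$, hence a vector $v_e\in\Z^g$. If the forms $v_ev_e^t$ lie in a
common cone of $\Sigma$, then the Torelli map
$\Mgb\dashrightarrow\Agb{\Sigma}$ is regular at $X$, and it sends $X$ to the
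stratum of the smallest such cone.
\end{enumerate}
\end{fact}

The vectors $v_e$ in (iii) are the columns of a unimodular matrix: with respect
to the fundamental cycles of a spanning tree, the matrix of the edges is
totally unimodular (compare \cite[Lemma~2.3]{AB}). Discarding zero columns and
repetitions up to sign, we see that the forms $v_ev_e^t$ span a cone of $\Mat$.

\subsection{The comparison}

\begin{proof}[Proof of Theorem \ref{T:B}]
By Theorem \ref{T:A}, $\Mat$ is an invariant subfan of both $\Voro$ and $\Per$.
Fact \ref{F:tor}(i) makes $\Agmat$ an open subset of both compactifications,
and $\tau$ is the identity on it.

Part (ii). By Fact \ref{F:tor}(ii), $\tau^{-1}$ is regular at a point of the
stratum of $\sigma\in\Per$ exactly when $\sigma$ lies in a cone of $\Voro$. By
Propositions \ref{P:MatVor} and \ref{P:converse}, this happens exactly when
$\sigma\in\Mat$.

Part (i). Suppose that $\tau$ maps an open set $W\subseteq\Agb{V}$
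isomorphically onto an open subset of $\Agb{P}$. Then $\tau^{-1}$ is regular on
$\tau(W)$, so $\tau(W)\subseteq\Agmat$ by (ii). Hence $W\subseteq\Agmat$.

Part (iii). For every stable curve, the forms $v_ev_e^t$ span a cone of
$\Mat=\Voro\cap\Per$. By Fact \ref{F:tor}(iii), both extensions exist and take
values in $\Agmat$. They agree on the dense open subset $\Mg$, so they are
equal.
\end{proof}

\end{document}
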